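\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title{Moser's Unrestricted Worm Problem Has\\ an Extremal Set of Computable Area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leo Moser asked for the smallest plane region that contains a congruent copy of every unit arc. Let $\mu$ be the infimum of the areas of all such sets, convex or not. We prove that some set of area exactly $\mu$ contains a congruent copy of every arc of length less than one, and that every minimizing sequence of covers has a subsequence converging in measure, after translations, to such a set. In the language of Bellman's problem, among all forests of a given area there is one of greatest escape length. We also prove that $\mu$ is a computable real number and that $\mu>1/45$. Existence and computability come from a structure theorem: at the cost of $\eps$ in length and in area, any cover can be replaced by a finite union of grid squares whose mesh depends only on $\eps$. None of the proofs uses a computer.
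\end{abstract}

\noindent\textbf{Keywords:} Moser's worm problem, nonconvex covers, escape paths, curve packing, computability

\smallskip
\noindent\textbf{MSC Classification:} 52C15, 28A75, 49Q10, 03D78

\section{Introduction}\label{sec:intro}

A plane set is a \emph{cover} if it contains a congruent copy of every arc of length one. Moser's worm problem \cite{moser1966,moser1991} asks for a cover of least area. Write $|E|$ for Lebesgue outer measure, and put
\[
\mu=\inf\{|E|: E\subset\R^2\text{ is a cover}\}.
\]
Most work on the problem, including the proof of Wetzel's triangle conjecture by Wichiramala and Panraksa \cite{wp2026}, concerns the corresponding infimum $\alpha$ over convex covers. The convex problem has two useful features. A smallest convex cover exists by the Blaschke selection theorem, and lower bounds for $\alpha$ can be obtained from the convex hulls of finitely many test arcs.

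Both arguments break down without convexity. Every finite family of arcs lies in a null set, and a single null set can even contain a copy of every polygonal arc \cite{ward1970,davies1971}. Area is not lower semicontinuous under Hausdorff convergence of compact sets. It is therefore conceivable that better and better covers need finer and finer structure, as in the Kakeya needle problem, with no limiting shape and no way to tell how far a given cover is from optimal. We show that this does not happen.

\subsection{Main results}

The first theorem provides the limiting shape.

\begin{theorem}\label{thm:main}
There is a $\sigma$-compact set $E\subset\R^2$ of area $\mu$ that contains a congruent copy of every arc of length less than one. No set of smaller outer measure has this property.

Moreover, if $E_j$ are measurable covers with $|E_j|\to\mu$, then there are such a set $E$ and vectors $z_j$ for which $|(E_j-z_j)\triangle E|\to0$ along a subsequence.
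\end{theorem}

The \emph{escape length} $L(F)$ of a set $F$ is the infimum of the lengths of the arcs that have no congruent copy in $F$. This is the quantity sought in Bellman's lost-in-a-forest problem \cite{finch2004}. Scaling gives
\begin{equation}\label{eq:iso}
|F|\ge\mu\,L(F)^2\qquad\text{for every }F\subset\R^2,
\end{equation}
and $\mu$ is the best constant. Theorem~\ref{thm:main} says that \eqref{eq:iso} has an extremal set.

\begin{remark}[Scope]\label{rem:scope}
For every $\lambda>1$ the dilate $\lambda E$ is a cover, of area $\lambda^2\mu$. We do not prove that $E$ can be chosen closed, or that $E$ itself holds all arcs of length exactly one.
\end{remark}

The second theorem reduces the evaluation of $\mu$, to any prescribed accuracy, to a finite computation. A \emph{$\delta$-polyomino} is a finite union, not necessarily connected, of closed squares of the grid $\delta\Z^2$.

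\begin{theorem}\label{thm:computable}
The number $\mu$ is computable: there is an algorithm that, given an integer $p\ge2$, returns a rational number within $2/p$ of $\mu$. Furthermore, the least area $\mu_M$ of a cover that is a $(1/M)$-polyomino satisfies
\[
\mu\le\mu_M\le\mu+O\bigl((\log\log M)^{-1/4}\bigr)\qquad(M\to\infty).
\]
\end{theorem}

The algorithm is far too slow to run. A direct argument gives the following bound, which to our knowledge is the first numerical lower bound stated for the unrestricted problem.

\begin{theorem}\label{thm:lower}
We have $\mu>1/45$.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:computable} are deduced from a statement about arbitrary open sets. Its point is that the mesh $\delta$ does not depend on the set.

\begin{theorem}[Polyomino core]\label{thm:core}
Let $p\ge2$ be an integer, and put
\[
\eps=1/p,\qquad n=2^{10^{12}p^4},\qquad \delta=2^{-n}.
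\]
For every open set $U\subset\R^2$ with $|U|\le1$ there is a $\delta$-polyomino $V$, possibly empty, with these properties:
\begin{enumerate}
\item $|V\setminus U|\le\eps$;
\item every arc $\gamma$ of length $\ell(\gamma)\le1$ is contained in an arc $\gamma'$ of length at most $\ell(\gamma)+\eps$ such that, for every isometry $g$,
\[
g\gamma'\subset U\quad\Longrightarrow\quad g\gamma\subset V.
\]
\end{enumerate}
In particular, if $U$ is a cover, then $U\cap V$ contains a congruent copy of every arc of length at most $1-\eps$.
\end{theorem}

\subsection{Proof architecture}

The argument has three stages. \emph{(i)} Fix a scale $s=2^{-k}$. At prescribed points of an arc we attach small random trees, called \emph{probes}, each of length $O(s)$. The probes can be chosen so that, in every placement of the enlarged arc inside $U$, all but $O(k/\eps)$ of the prescribed points land next to a square of side $s$ that $U$ almost fills. \emph{(ii)} Since an arc is connected, it follows that near \emph{every} point of the placed arc there are many almost filled squares. The points with this property form the core $V$. The area of $V$ outside the almost filled squares is $O(\eps^{-3}k\,2^{-k}P_k)$, where $P_k$ is the total side length of the maximal almost filled dyadic squares of side at least $2^{-k}$. The series $\sum2^{-k}P_k$ is bounded by an absolute constant, whereas $\sum1/k$ diverges. So the error is small for some $k$ in a range that does not depend on $U$. \emph{(iii)} A core has boundedly many squares. A diagonal argument then produces the extremal set, and a finite search computes $\mu$.

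It matters that the probes are added to the arc and do not deform it. This allows Theorem~\ref{thm:core} to be applied repeatedly, with summable losses, to one and the same placement.

\subsection{Related work and context}

For surveys see \cite{wetzel2003} and \cite[\S11.4]{bmp2005}, and for the existence of a smallest convex cover see \cite{npl1992,kps2013}. Panraksa and Wichiramala \cite{pw2021} proved $\alpha\le\pi/12$ by means of the $30^\circ$ unit sector, and their scaled triangle \cite{wp2026} gave $0.260956\ldots$. Khandhawit, Pagonakis and Sriswasdi \cite{kps2013} proved $\alpha\ge0.232239$. The best convex bounds known to us are Keller's \cite{keller2026}, namely $0.239\le\alpha\le0.24633\ldots$. His quadrilateral is smaller than the nonconvex covers of \cite{np2003,ploymaklam2018}, so it also gives the best upper bound we know for $\mu$. We do not improve that bound. Lower bounds for $\alpha$ give no information on $\mu$.

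Marstrand \cite{marstrand1979} proved that $\mu>0$. F\"assler and Orponen \cite{fo2018} strengthened this to a lower bound for the $p$-modulus, $p>3$, of any family containing a copy of every unit arc. They observe that a very small numerical bound for $\mu$ could be extracted from Marstrand's proof. These two papers are the closest to ours in method. From them we take the idea of building a curve scale by scale, at random as in \cite{fo2018}, so that it defeats all isometries at once. There the curve is used to show that a very small set is not a cover. Here we must locate a given arc inside a set that is a cover, while losing only $\eps$ in length and in area.

Canel \cite[Thm.~5.3]{canel2026} recently showed that the infimum over compact covers is the limit of a computable decreasing sequence. Theorem~\ref{thm:computable} supplies approximation from below and an error bound.

\subsection{Organization}

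Section~\ref{sec:prelim} collects elementary facts on arcs and introduces placement weights. The probes are built in Section~\ref{sec:probes}. Section~\ref{sec:core} proves Theorems~\ref{thm:core} and~\ref{thm:main}, and Section~\ref{sec:quant} proves Theorems~\ref{thm:computable} and~\ref{thm:lower}. Section~\ref{sec:conclusion} lists what remains open. Routine compactness arguments are deferred to Appendix~\ref{app:lemmas}.

\subsection{Proof dependencies and terminology}

Apart from textbook analysis, we use three outside results.
\begin{itemize}
\item Some cover has area less than $1/2$; the sector of \cite{pw2021} is one.
\item The constant $\mu$ is positive \cite{marstrand1979}. This also follows from Theorem~\ref{thm:lower}, whose proof depends only on Section~\ref{sec:prelim}.
\item The first-order theory of the ordered field of real numbers is decidable \cite{tarski1951}. This is needed only for Theorem~\ref{thm:computable}.
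\end{itemize}

As in \cite{keller2026,canel2026}, an \emph{arc} is a continuous map $[0,1]\to\R^2$ of finite length, and it may cross or retrace itself. In inclusions an arc stands for its image. A set $F$ \emph{covers} $\gamma$ if $g\gamma\subset F$ for some isometry $g$, and such a $g$ is a \emph{placement}. The convention of \cite{wp2026}, where arcs are simple, gives the same compact covers by Lemma~\ref{lem:basic}(4). By Theorem~\ref{thm:computable}, the infimum of their areas is $\mu$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Arcs and covers}

An arc can always be prolonged, so a cover covers every arc of length at most one. Consequently,
\begin{equation}\label{eq:scale}
\text{if $F$ covers every arc of length at most $\lambda$, then }|F|\ge\lambda^2\mu.
\end{equation}
Every set has open supersets of almost the same outer measure. Hence $\mu$ is also the infimum over open covers.

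\begin{lemma}\label{lem:basic}
Let $\gamma$ be an arc.
\begin{enumerate}
\item Let $S_1,S_2,\ldots$ be segments of finite total length, each with an endpoint on $\gamma$ or on an earlier segment. Then some arc of length at most $\ell(\gamma)+2\sum_i\ell(S_i)$ contains $\gamma$ and all the $S_i$.
\item If each of the compact sets $A_1\supset A_2\supset\cdots$ covers $\gamma$, then so does $\bigcap_iA_i$.
\item If an open set $U$ covers every arc of length at most $\lambda$, then there is $d>0$ such that $U$ covers the $d$-neighborhood of every such arc.
\item A compact set that covers every simple unit arc is a cover.
\end{enumerate}
\end{lemma}

\begin{proof}
The four arguments are given in Appendix~\ref{app:lemmas}.
\end{proof}

\subsection{Placement weights and random splitting}

Write an isometry as $gx=Rx+b$, with $R\in O(2)$ and $b\in\R^2$. We use the invariant measure $dg=db\,dR$, where $dR$ is the angle measure on each of the two components of $O(2)$. For every integrable $u$ and every point $x$,
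\begin{equation}\label{eq:haar}
\int u(gx)\,dg=4\pi\int_{\R^2}u.
\end{equation}

\begin{definition}[Placement weight]
For a finite list $X$ of points and a continuous function $u:\R^2\to[0,1]$, put
\[
\Pi(g;X,u)=\prod_{x\in X}u(gx).
\]
\end{definition}

\begin{definition}[Splitting]
Let $\xi$ be a random vector whose law is invariant under $O(2)$. To \emph{split $X$ by $\xi$} is to replace each entry $x$ by two consecutive entries $x+\xi_x$ and $x+\xi'_x$, its \emph{children}, where all the $\xi_x,\xi'_x$ are independent copies of $\xi$.
\end{definition}

\begin{lemma}[Splitting squares the weight]\label{lem:split}
Suppose that $u(y)=\Ex\,v(y+\xi)$ for all $y$, and let $X'$ be obtained by splitting $X$ by $\xi$. Then $\Ex\,\Pi(g;X',v)=\Pi(g;X,u)^2$ for every isometry $g$.
\end{lemma}

\begin{proof}
We have $g(x+\xi)=gx+R\xi$, and $R\xi$ has the law of $\xi$. Thus each child of $x$ contributes a factor with mean $u(gx)$. The factors are independent.
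\end{proof}

\section{Full squares and probes}\label{sec:probes}

\subsection{Full squares}

Fix an open set $U$ with $|U|\le1$ and a number $0<\tau\le1/2$. A \emph{dyadic square} is a closed square of one of the grids $2^{-k}\Z^2$, $k\ge0$. It is \emph{full} if
\[
|Q\setminus U|\le\tau|Q|.
\]
Let $F_k$ be the union of the full squares of side $2^{-k}$; there are finitely many of them. The distance to the empty set is taken to be $+\infty$.

\subsection{Construction of the probes}

\begin{proposition}[Probes]\label{prop:probe}
Let $k\ge43$ and $s=2^{-k}$, and let $m\ge150k/\tau$ be an integer. Let $\gamma$ be an arc of length at most $2$, and let $X\subset\gamma$ be a set of $N$ points, where $1\le N\le1/s$. Then $\gamma$ is contained in an arc $\gamma'$ of length at most $\ell(\gamma)+24Ns$ such that, whenever $g\gamma'\subset U$,
\[
\#\{x\in X:\dist(gx,F_k)\ge s\}<m.
\]
\end{proposition}

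\begin{proof}
After a translation, $\gamma$ lies in the closed unit disc.

\medskip\noindent\textbf{Smoothed indicators.}
Put $r_j=3s\,4^{-j}$, let $\xi_0,\xi_1,\ldots$ be independent and uniform on the unit disc, and define
\[
u_j(y)=\Pb\Bigl(y+\sum_{i\ge j}r_i\xi_i\in U\Bigr).
\]
Then $\int u_j\le1$ and $u_j(y)=\Ex\,u_{j+1}(y+r_j\xi_j)$. Being the average over a disc of radius $r_j$ of a function with values in $[0,1]$, the function $u_j$ is $(1/r_j)$-Lipschitz.

Since $\sum_{i\ge1}r_i=s$, the density of $\sum_{i\ge0}r_i\xi_i$ equals $1/(9\pi s^2)$ on the disc of radius $2s$. A point $y\notin F_k$ lies in a square $Q$ of side $s$ with $|Q\setminus U|>\tau s^2$, and $Q-y$ is contained in that disc. As $9\pi<29$,
\begin{equation}\label{eq:defect}
u_0(y)\le1-\tau/29\qquad(y\notin F_k).
\end{equation}

\medskip\noindent\textbf{The induction.}
Let $\mathcal B_j$ be the set of isometries $g$ for which at least $m$ points $x\in X$ satisfy
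\[
\dist(gx,F_k)>(1-4^{-j})s.
\]
These sets are open and decrease with $j$. Starting from $X_0=X$, we choose lists $X_j$ so that $X_{j+1}$ is an outcome of splitting $X_j$ by $r_j\xi_j$. Thus $X_j$ has $2^jN$ entries, all in the disc of radius $1+4s\le2$. Write
\[
\Pi_j(g)=\Pi(g;X_j,u_j),\qquad \Phi_j=\int_{\mathcal B_j}\Pi_j(g)\,dg,\qquad q=2^{-9}.
\]
We claim that the choices can be made so that, for every $j\ge0$,
\begin{align}
\Phi_j&<2^{-39}(s/N)^3q^j,\label{eq:int}\\
\Pi_j(g)&\le q\qquad\text{for all }g\in\mathcal B_{j+1}.\label{eq:sup}
\end{align}

To start, fix $x_0\in X$. If $g\in\mathcal B_0$, then at least $m-1$ of the other points of $X$ are mapped outside $F_k$. By \eqref{eq:defect} and the inequality $\tau(m-1)\ge145k$, we get $\Pi_0(g)\le e^{-5k}u_0(gx_0)$. Now \eqref{eq:haar} gives
\[
\Phi_0\le4\pi e^{-5k}<2^{4-7k}\le2^{-39}s^6\le2^{-39}(s/N)^3,
\]
which is \eqref{eq:int} for $j=0$.

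Next, \eqref{eq:int} implies \eqref{eq:sup}. Suppose that $g\in\mathcal B_{j+1}$ and $\Pi_j(g)>q$. Put $\rho=q\,8^{-j}s/N$, and consider the isometries
\[
g'x=g(R_\theta x+b),\qquad |b|\le\rho/2,\quad|\theta|\le\rho/4,
\]
where $R_\theta$ is rotation through $\theta$. They form a set of measure $\pi\rho^3/8>\rho^3/4$, and $|g'x-gx|\le\rho$ for $|x|\le2$. They belong to $\mathcal B_j$ because $\rho\le\frac34\,4^{-j}s$. Also
\[
|\Pi_j(g')-\Pi_j(g)|\le2^jN\rho/r_j=q/3.
\]
Hence $\Phi_j\ge(q/2)\rho^3/4=2^{-39}(s/N)^3q^j$, contrary to \eqref{eq:int}.

Finally, split $X_j$ at random. By Lemma~\ref{lem:split} and \eqref{eq:sup},
\[
\Ex\,\Phi_{j+1}=\int_{\mathcal B_{j+1}}\Pi_j(g)^2\,dg\le q\,\Phi_j.
\]
Some outcome therefore satisfies \eqref{eq:int} with $j+1$ in place of $j$. This proves the claim.

\medskip\noindent\textbf{The enlarged arc.}
Join every child to its parent by a segment. The total length of these segments is at most $\sum_{j\ge0}2^{j+1}Nr_j=12Ns$. By Lemma~\ref{lem:basic}(1), some arc $\gamma'$ of length at most $\ell(\gamma)+24Ns$ contains $\gamma$ and every $X_j$.

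Suppose that $g\gamma'\subset U$. Since $g\gamma'$ is compact and $U$ is open, $u_j=1$ on $g\gamma'$ for all large $j$. For such $j$ we have $\Pi_j(g)=1$, so $g\notin\mathcal B_{j+1}$ by \eqref{eq:sup}. In particular, fewer than $m$ points $x\in X$ satisfy $\dist(gx,F_k)\ge s$.
\end{proof}

\section{Polyomino cores and the extremal set}\label{sec:core}

In the first two subsections $p,\eps,n,\delta$ and $U$ are as in Theorem~\ref{thm:core}, and full squares are defined with $\tau=\eps/4$.

\subsection{Choice of scale}

Let $\mathcal Q$ be the family of full squares that are maximal under inclusion, and let $\Omega$ be its union. The members of $\mathcal Q$ have disjoint interiors, and every full square lies in one of them. Hence $(1-\tau)|\Omega|\le|U|$, and
\begin{equation}\label{eq:omega}
|\Omega|\le2,\qquad|\Omega\setminus U|\le\tau|\Omega|\le\eps/2.
\end{equation}
Denote the side length of $Q$ by $\sigma(Q)$, and put
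\[
\mathcal Q_k=\{Q\in\mathcal Q:\sigma(Q)\ge2^{-k}\},\qquad P_k=\sum_{Q\in\mathcal Q_k}\sigma(Q).
\]
Each family $\mathcal Q_k$ is finite.

\begin{lemma}[A good scale]\label{lem:scale}
There is an integer $k$ with $100p\le k\le n$ and
\[
k\,2^{-k}P_k\le\frac{1}{4\cdot10^{10}\,p^4}.
\]
\end{lemma}

\begin{proof}
Interchanging the order of summation gives
\[
\sum_{k\ge0}2^{-k}P_k=\sum_{Q\in\mathcal Q}2\sigma(Q)^2=2|\Omega|\le4.
\]
On the other hand,
\[
\sum_{k=100p}^{n}\frac1k\ge\log\frac{n}{100p}=10^{12}p^4\log2-\log(100p)>16\cdot10^{10}p^4.
\]
If the asserted inequality failed for every $k$ in the range, the first sum would exceed $4$.
\end{proof}

Fix such a $k$, and set
\[
s=2^{-k},\qquad h=100ps,\qquad m=600pk=150k/\tau,\qquad r=10hm=6\cdot10^5p^2ks.
\]
The probes will be placed a distance $h$ apart. Since $ks\le2^{-k/2}\le2^{-50p}\le2^{-25}p^{-3}$, we have
\begin{equation}\label{eq:rsmall}
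r\le\eps/4.
\end{equation}

\subsection{Construction of the core}

For $y\in\R^2$ and $t>0$ put
\[
\psi_t(y)=\sum_{\substack{Q\in\mathcal Q_k\\ \dist(y,Q)\le t}}\sigma(Q).
\]
Let $V$ be the union of the dyadic squares of side $s$ that contain a point $y$ with $\psi_r(y)\ge ms/2$. This set is bounded and $k\le n$, so $V$ is a $\delta$-polyomino.

\begin{lemma}[Area of the core]\label{lem:area}
We have $|V\setminus U|\le\eps$.
\end{lemma}

\begin{proof}
Since $\sqrt2\,s\le r$, every $y\in V$ satisfies $\psi_{2r}(y)\ge ms/2$. For $Q\in\mathcal Q_k$ put
\[
w_Q=\min\Bigl\{1,\frac{2\sigma(Q)}{ms}\Bigr\},\qquad Q^*=\{y:0<\dist(y,Q)\le2r\}.
\]
Then $\sum_{Q\in\mathcal Q_k}w_Q\mathbf 1_{Q^*}\ge1$ on $V\setminus\Omega$, and $|Q^*|\le8r\sigma(Q)+16r^2$. We bound $w_Q$ by $1$ in the first term and by $2\sigma(Q)/(ms)$ in the second. Using $r/(ms)=1000p$ and Lemma~\ref{lem:scale}, we obtain
\[
|V\setminus\Omega|\le\Bigl(8r+\frac{32r^2}{ms}\Bigr)P_k=8r(1+4000p)P_k\le2\cdot10^{10}p^3\,ksP_k\le\frac\eps2.
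\]
The lemma now follows from \eqref{eq:omega}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Property~(1) is Lemma~\ref{lem:area}. For~(2), let $\ell(\gamma)\le1$. Prolong $\gamma$ by a straight segment of length $\eps/2$, and call the result $\gamma_1$. Let $X\subset\gamma_1$ be a maximal set of points with mutual distances at least $h$, and let $N=\#X$. Then $(N-1)h\le\ell(\gamma_1)\le5/4$, so $N\le2/h\le1/s$. Proposition~\ref{prop:probe} gives an arc $\gamma'\supset\gamma_1$ with
\[
\ell(\gamma')\le\ell(\gamma)+\frac\eps2+\frac{48s}{h}\le\ell(\gamma)+\eps.
\]

Suppose that $g\gamma'\subset U$, and let $y\in g\gamma$. The connected set $g\gamma_1$ contains $y$ and has diameter at least $\eps/2$. It therefore meets every circle with center $y$ and radius at most $\eps/4$. By \eqref{eq:rsmall}, this includes the radii $4hi$ for $1\le i\le2m$. By maximality of $X$, there are points $y_i\in gX$ with
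\[
\bigl|\,|y_i-y|-4hi\,\bigr|<h\qquad(1\le i\le2m).
\]
These $2m$ points are distinct. By Proposition~\ref{prop:probe}, for at least $m$ of the indices there is a point $z_i\in F_k$ with $|z_i-y_i|<s\le h/2$. The numbers $|z_i-y|$ are at most $r$, and any two of them differ by at least $h$.

Each $z_i$ lies in a full square of side $s$, and hence in a member of $\mathcal Q_k$. On a square $Q\in\mathcal Q_k$ the distance to $y$ varies by at most $\sqrt2\,\sigma(Q)$. So the number of points $z_i$ in $Q$ is at most
\[
1+\frac{\sqrt2\,\sigma(Q)}{h}\le\frac{2\sigma(Q)}{s}.
\]
Summing over the squares within distance $r$ of $y$ gives $m\le2\psi_r(y)/s$. Thus $y\in V$, and $g\gamma\subset V$.

If $U$ is a cover and $\ell(\gamma)\le1-\eps$, then some $g$ places $\gamma'$ in $U$. This $g$ places $\gamma$ in $U\cap V$.
\end{proof}

\begin{corollary}[Simultaneous cores]\label{cor:simultaneous}
Let $U$ be an open cover with $|U|\le1$, and let $V_i$ be the core given by Theorem~\ref{thm:core} for $\eps=2^{-i}$. For $2\le l\le l'$, the set $V_l\cap\cdots\cap V_{l'}$ covers every arc of length at most $1-2^{1-l}$.
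\end{corollary}

\begin{proof}
Let $\gamma_l$ be such an arc. For $i=l,\ldots,l'$, let $\gamma_{i+1}$ be the enlargement of $\gamma_i$ that belongs to $V_i$. All these arcs have length at most one. Choose $g$ with $g\gamma_{l'+1}\subset U$. For each $i$ we then have $g\gamma_{i+1}\subset U$, and so $g\gamma_l\subset g\gamma_i\subset V_i$.
\end{proof}

\subsection{Passage to the limit}

A minimizing sequence need not be bounded, so parts of it may drift away from each other. We keep track of all the parts, as is usual in concentration-compactness arguments \cite{lions1984}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:scale}, a set that covers all arcs of length less than one has outer measure at least $\mu$. Now let $E_j$ be measurable covers with $|E_j|\to\mu$. Choose open sets $U_j\supset E_j$ with $|U_j\setminus E_j|\to0$; we may assume $|U_j|\le1$. Let $V_{j,i}$ be the core of $U_j$ for $\eps=2^{-i}$, and let $\delta_i$ be its mesh. It consists of at most $2\delta_i^{-2}$ squares.

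\medskip\noindent\textbf{Stabilizing the cores.}
Pass to a diagonal subsequence along which, for each $i$, the number of squares of $V_{j,i}$ is eventually a constant $N_i$. Label the lower left corners of these squares as $c_j(a)$, where $a=(i,t)$ and $1\le t\le N_i$. There are countably many labels. For two labels $a,a'$, the differences $c_j(a)-c_j(a')$ lie in a fixed lattice. After a second diagonal extraction, each such difference is eventually constant or tends to infinity.

The first alternative is an equivalence relation on the labels. Choose a label $a_\nu$ in each class $\nu$, and put $z_j^\nu=c_j(a_\nu)$. Then $|z_j^\nu-z_j^{\nu'}|\to\infty$ for $\nu\ne\nu'$. For each $i$ and all sufficiently large $j$,
\[
V_{j,i}=\bigcup_\nu\,(z_j^\nu+V_i^\nu),
\]
where the $V_i^\nu$ are compact sets independent of $j$, and only finitely many of them are nonempty for a given $i$. Property~(1) of Theorem~\ref{thm:core} yields
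\begin{equation}\label{eq:pieces}
\sum_\nu|V_i^\nu|\le\mu+2^{-i},\qquad
\limsup_{j\to\infty}\,|V_i^\nu\setminus(U_j-z_j^\nu)|\le2^{-i}.
\end{equation}
Define
\[
A_l^\nu=\bigcap_{i\ge l}V_i^\nu,\qquad E^\nu=\bigcup_lA_l^\nu,\qquad E=\bigcup_\nu E^\nu.
\]
The sets $A_l^\nu$ are compact and increase with $l$. By \eqref{eq:pieces}, $\sum_\nu|A_l^\nu|\le\mu$ for every $l$. Therefore $E$ is $\sigma$-compact and
\begin{equation}\label{eq:total}
|E|\le\sum_\nu|E^\nu|\le\mu.
\end{equation}

\medskip\noindent\textbf{The covering property.}
Let $\ell(\gamma)<1$, and choose $l\ge2$ with $\ell(\gamma)\le1-2^{1-l}$. Fix $l'\ge l$. For large $j$,
\[
\bigcap_{i=l}^{l'}V_{j,i}=\bigcup_\nu\Bigl(z_j^\nu+\bigcap_{i=l}^{l'}V_i^\nu\Bigr),
\]
a finite union of disjoint compact sets. This union covers $\gamma$ by Corollary~\ref{cor:simultaneous}. As $\gamma$ is connected, $\bigcap_{i=l}^{l'}V_i^\nu$ covers $\gamma$ for some $\nu$. Only finitely many $V_l^\nu$ are nonempty, so a single $\nu$ works for arbitrarily large $l'$. By Lemma~\ref{lem:basic}(2), $A_l^\nu$ covers $\gamma$.

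Thus every arc of length less than one is covered by one of the sets $E^\nu$. It follows that
\begin{equation}\label{eq:anyshift}
\Bigl|\bigcup_\nu\,(b_\nu+E^\nu)\Bigr|\ge\mu\qquad\text{for all vectors }b_\nu.
\end{equation}
In particular equality holds throughout \eqref{eq:total}, and $E$ is the required set.

\medskip\noindent\textbf{Convergence.}
Suppose that two of the sets $E^\nu$ had positive area. Since
\[
\int|E^\nu\cap(b+E^{\nu'})|\,db=|E^\nu|\,|E^{\nu'}|,
\]
they could be translated to overlap in positive area. This would contradict \eqref{eq:total} and \eqref{eq:anyshift}. So one class $\nu$ has $|E^\nu|=\mu$, and $E\setminus E^\nu$ is null. Put $z_j=z_j^\nu$.

Letting $i\to\infty$ in \eqref{eq:pieces} shows that $|A_l^\nu\setminus(U_j-z_j)|\to0$ for each $l$. Hence $|E\setminus(U_j-z_j)|\to0$. Since $|U_j|\to|E|$ and $|U_j\setminus E_j|\to0$, we conclude that $|(E_j-z_j)\triangle E|\to0$.
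\end{proof}

\section{Computability and an explicit lower bound}\label{sec:quant}

\subsection{Reduction to a finite search}

\begin{proof}[Proof of Theorem~\ref{thm:computable}]
Let $p,\eps,\delta$ be as in Theorem~\ref{thm:core}, and put $M_p=p/\delta$. Call a $\delta$-polyomino $W\subset[0,2/\delta]^2$ \emph{admissible} if it covers every polygonal arc with $M_p$ edges, each of length at most $(1-\eps)/M_p$. For a given $W$, admissibility is a first-order sentence over the reals with rational coefficients, and so it is decidable \cite{tarski1951}. There are finitely many candidates. The algorithm returns the least area $w_p$ of an admissible one. We show that admissible sets exist and that
\begin{equation}\label{eq:sandwich}
\mu-2\eps\le w_p\le\mu+\eps.
\end{equation}

Let $U$ be an open cover with $|U|\le1$. Its core $V$ covers all arcs of length at most $1-\eps$, and $|V|\le|U|+\eps\le2$. So $V$ has at most $2\delta^{-2}$ squares, and each of its connected components has width and height at most $2/\delta$. Translate each component into $[0,2/\delta]^2$ by a vector of $\delta\Z^2$, allowing overlaps. Arcs are connected, so the resulting union is admissible. Its area is at most $|U|+\eps$. This proves the upper bound in \eqref{eq:sandwich}.

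Conversely, let $W$ be admissible. Let $W^+$ be obtained by replacing each square of $W$ with the concentric square of side $(1+\eps)\delta$. Divide an arc $\gamma$ of length at most $1-\eps$ into $M_p$ pieces of equal length. Then $W$ covers the inscribed polygonal arc, and each point of $\gamma$ is within $\eps\delta/2$ of one of its vertices. Thus $W^+$ covers $\gamma$. By \eqref{eq:scale},
\[
|W|\ge\Bigl(\frac{1-\eps}{1+\eps}\Bigr)^2\mu\ge(1-4\eps)\mu\ge\mu-2\eps.
\]

For the last assertion, take an open cover $U$ with $|U|\le\mu+\eps$, and let $V$ be its core. The set $V/(1-\eps)$ is a cover made of nonoverlapping squares of side at least $\delta$. If $M\ge M_p$, the squares of mesh $1/M$ that meet it have total area at most
\[
(1+2\eps)^2(1-\eps)^{-2}(\mu+2\eps)=\mu+O(1/p).
\]
Given a large $M$, take the largest $p$ with $M_p\le M$. Then $\log\log M\le\log\log M_{p+1}=O(p^4)$, which gives the stated rate.
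\end{proof}

\subsection{The lower bound}

We repeat the splitting argument with Gaussian displacements, for which the constants are much better. Let $U$ be a nonempty open set with $|U|\le1$, let $Z$ be a standard Gaussian vector in the plane, and put
\[
v_t(y)=\Pb(y+\sqrt t\,Z\in U),\qquad \Phi(X,t)=\int\Pi(g;X,v_t)\,dg,\qquad \kappa=\frac1{800}.
\]
Then $0<v_t\le1$ and $\int v_t\le1$. We write $\ell(X)$ for the length of the polygonal arc through the entries of a list $X$, taken in order.

\begin{lemma}[From integrals to suprema]\label{lem:gauss}
Let $X$ be a list of $N$ points with $\ell(X)\le6.7$, and let $0<t\le10^{-4}$. If $\Phi(X,t)<4\kappa(t/N)^{3/2}$, then $\Pi(g;X,v_t)<\kappa$ for every isometry $g$.
\end{lemma}

\begin{proof}
Let $a(y)$ be the conditional mean of $\sqrt t\,Z$ given that $y+\sqrt t\,Z\in U$. Shifting the Gaussian density and applying Jensen's inequality gives
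\begin{equation}\label{eq:shift}
v_t(y+w)\ge v_t(y)\exp\Bigl(\frac{\langle w,a(y)\rangle}{t}-\frac{|w|^2}{2t}\Bigr).
\end{equation}
The choice $w=a(y)$ shows that $|a(y)|^2\le2t\log(1/v_t(y))$.

Suppose that $\Pi(g;X,v_t)\ge\kappa$. Let $y_1,\ldots,y_N$ be the entries of $gX$, take their centroid as the origin, and put $a_i=a(y_i)$. The points $y_i$ lie in some disc of radius $3.35$, so $I=\sum|y_i|^2\le3.35^2N$. Also $\sum|a_i|^2\le2t\log800\le14t$. By the Cauchy--Schwarz inequality,
\[
I+\sum_i\langle y_i,a_i\rangle\le I+\sqrt{14tI}\le12N.
\]

Consider the isometries $g'x=R_\theta(gx)+b$, with $b\in\R^2$ and $|\theta|<\pi$. Passing from $g$ to $g'$ displaces $y_i$ by
\[
w_i=b+\sin\theta\,R_{\pi/2}\,y_i-(1-\cos\theta)y_i,
\]
and $\sum|w_i|^2=N|b|^2+2(1-\cos\theta)I$. Multiplying the inequalities \eqref{eq:shift} and using $1-\cos\theta\le\theta^2/2$, we get
\[
\Pi(g';X,v_t)\ge\kappa\exp\Bigl(\Lambda(b,\theta)-\frac{N|b|^2}{2t}-\frac{6N\theta^2}{t}\Bigr),
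\]
where $\Lambda(b,\theta)=t^{-1}\sum_i\langle b+\sin\theta\,R_{\pi/2}\,y_i,\,a_i\rangle$. The function $\Lambda$ is odd in $(b,\theta)$. On integrating, we may therefore replace $e^\Lambda$ by $\cosh\Lambda\ge1$. This gives
\[
\Phi(X,t)\ge\kappa\,\frac{2\pi t}{N}\int_{-\pi}^{\pi}e^{-6N\theta^2/t}\,d\theta
\ge\kappa\,\frac{2\pi t}{N}\cdot1.7\sqrt{\frac{t}{6N}}>4\kappa\Bigl(\frac tN\Bigr)^{3/2},
\]
contrary to the hypothesis.
\end{proof}

\begin{lemma}[A monotone starting chain]\label{lem:start}
For every $t>0$ there is a list $X$ of $25$ points with $\ell(X)\le6.3$ and $\Phi(X,t)<5.4\cdot10^{-14}$.
\end{lemma}

\begin{proof}
Let $D$ be the set of $24$-tuples $(e_1,\ldots,e_{24})$ of vectors that have positive first coordinates and satisfy $\sum|e_i|\le6.3$. In polar coordinates its volume is a Dirichlet integral, equal to $(6.3^2\pi)^{24}/48!$. To a point of $D$ associate the list $X=(x_0,\ldots,x_{24})$, where $x_0=0$ and $x_i=e_1+\cdots+e_i$.

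Fix $R\in O(2)$. The linear map $(b,e_1,\ldots,e_{24})\mapsto(b+Rx_i)_{i=0}^{24}$ preserves volume. It sends $\R^2\times D$ into the set of $25$-tuples that are strictly increasing in the direction $R(1,0)$. By symmetry, the integral of $\prod_iv_t(y_i)$ over that set is $(\int v_t)^{25}/25!\le1/25!$. Hence the mean of $\Phi(X,t)$ over $D$ is at most
\[
\frac{4\pi\cdot48!}{25!\,(6.3^2\pi)^{24}}.
\]
Here $48!/25!<8.1\cdot10^{35}$ and $(6.3^2\pi)^{24}>124.6^{24}>1.9\cdot10^{50}$. So the mean is less than $5.4\cdot10^{-14}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Since $6.7^2<45$, it suffices to prove $\mu\ge6.7^{-2}$. If this fails, then by scaling some open set $U$ with $|U|\le1$ covers every arc of length at most $6.7$. Put
\[
N_j=25\cdot2^j,\qquad t_j=750^{-2}\,16^{-j}.
\]
We construct lists $X_j$ of $N_j$ points such that
\begin{equation}\label{eq:gaussind}
\ell(X_j)\le6.7-0.4\cdot2^{-j},\qquad \Phi(X_j,t_j)<4\kappa\cdot3750^{-3}\cdot200^{-j}.
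\end{equation}
Lemma~\ref{lem:start} provides $X_0$, because $4\kappa\cdot3750^{-3}>9.4\cdot10^{-14}$.

Suppose that $X_j$ satisfies \eqref{eq:gaussind}. We have $(t_j/N_j)^{3/2}=3750^{-3}\cdot32^{-3j/2}$ and $32^{3/2}<200$. So Lemma~\ref{lem:gauss} gives
\begin{equation}\label{eq:gausssup}
\Pi(g;X_j,v_{t_j})<\kappa\qquad\text{for every }g.
\end{equation}
Let $X'$ be obtained by splitting $X_j$ by $\xi=\sqrt{t_j-t_{j+1}}\,Z$. By Lemma~\ref{lem:split} and \eqref{eq:gausssup}, $\Ex\,\Phi(X',t_{j+1})\le\kappa\,\Phi(X_j,t_j)$. By the triangle inequality, $\ell(X')-\ell(X_j)$ is at most
\[
S=\sum_{x\in X_j}\bigl(|\xi_x|+|\xi_x-\xi'_x|+|\xi'_x|\bigr),
\]
and $\Ex S\le(2+\sqrt2)\sqrt{\pi/2}\,N_j\sqrt{t_j}<4.3\,N_j\sqrt{t_j}$. Markov's inequality now gives
\[
\Pb\bigl(\Phi(X',t_{j+1})>4\kappa\,\Phi(X_j,t_j)\bigr)\le\frac14,\qquad
\Pb\bigl(S>6N_j\sqrt{t_j}\bigr)<\frac34.
\]
Let $X_{j+1}$ be an outcome for which neither event occurs. As $4\kappa=1/200$ and $6N_j\sqrt{t_j}=0.2\cdot2^{-j}$, it satisfies \eqref{eq:gaussind} with $j+1$ in place of $j$.

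By Lemma~\ref{lem:basic}(3), there are $d>0$ and isometries $g_j$ such that the $d$-neighborhood of $g_jX_j$ lies in $U$ for every $j$. Then
\[
\Pi(g_j;X_j,v_{t_j})\ge\bigl(1-e^{-d^2/(2t_j)}\bigr)^{N_j}\longrightarrow1,
\]
which contradicts \eqref{eq:gausssup}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

By Theorem~\ref{thm:core}, structure below an explicit scale can save only an arbitrarily small amount of area in the worm problem. As a result, minimizing sequences are precompact in measure up to translations, the sharp inequality $|F|\ge\mu L(F)^2$ has an extremal set, and $\mu$ is computable. Together with the upper bound of \cite{keller2026}, Theorem~\ref{thm:lower} gives
\[
\frac1{45}<\mu\le0.24633\ldots.
\]
Since property~(2) of Theorem~\ref{thm:core} holds for every isometry, the proofs of Theorems~\ref{thm:main} and~\ref{thm:computable} apply unchanged when reflections are forbidden.

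We have not decided whether an extremal set can be chosen compact, which would remove the restriction in Remark~\ref{rem:scope}, or whether $\mu<\alpha$.

\appendix

\section{Proofs of auxiliary lemmas}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(1) Put $\lambda=\ell(\gamma)+2\sum_i\ell(S_i)$. Inserting one out-and-back detour at a time, we get arcs $\gamma_i\supset\gamma\cup S_1\cup\cdots\cup S_i$ of length at most $\lambda$. Parametrized at constant speed, they are $\lambda$-Lipschitz and uniformly bounded. A subsequence converges uniformly to an arc of length at most $\lambda$. This arc contains every point that lies on all but finitely many $\gamma_i$.

(2) Choose $g_i$ with $g_i\gamma\subset A_i$. Since $A_1$ is bounded, a subsequence of the $g_i$ converges to an isometry $g$. The sets $A_i$ are closed and decreasing, so $g\gamma\subset A_i$ for every $i$.

(3) The $\lambda$-Lipschitz maps $[0,1]\to\R^2$ that start at the origin form a compact space under the uniform metric. For each such map $\beta$ there are an isometry $g$ and a number $d_\beta>0$ such that the $2d_\beta$-neighborhood of $g\beta$ lies in $U$. The same $g$ places in $U$ the $d_\beta$-neighborhood of every map within distance $d_\beta$ of $\beta$. Finitely many of these balls cover the space, and we let $d$ be the least of their radii.

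(4) Let $A$ be the compact set, and let $\ell(\gamma)=1$. Take finitely many points along $\gamma$, shrink them slightly by a homothety, and perturb them. In this way we obtain finite sets $Y_i$, with no three points collinear, that converge to $\gamma$ in the Hausdorff metric and can each be visited by a polygonal path of length less than one. A shortest path through $Y_i$ is simple, since uncrossing two edges would shorten it. It can be prolonged to a simple unit arc by a zigzag near one end. Hence $g_iY_i\subset A$ for some isometries $g_i$. If $g$ is a subsequential limit of the $g_i$, then $g\gamma\subset A$.
\end{proof}

\end{document}
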